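\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\leads}{\rightsquigarrow}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}
\title{A Short Proof of the Threshold for Permanence and Ergodicity
of a Stochastic Predator-Prey Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Du, Nguyen, and Yin showed that the sign of one number separates extinction
from ergodicity in a stochastic predator-prey model with Beddington-DeAngelis
functional response, for both non-degenerate and degenerate noise. We give a
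short and elementary proof of their result, including the description of the
support of the invariant measure. An explicit Lyapunov function gives
recurrence. In the degenerate case, the intermediate value theorem takes the
place of hypoellipticity and geometric control theory. The two Lie bracket
assumptions of the original theorem are not needed, and the convergence in
total variation is exponentially fast.
\end{abstract}

\section{Introduction}\label{sec:int}

The subject of this paper is the long-time behavior of a predator and its prey
in a fluctuating environment. The feeding rate of a predator saturates when
prey are abundant, and it drops when predators get in each other's way. The
functional response of Beddington \cite{Bed} and DeAngelis et al.\ \cite{DeA}
accounts for both effects. With white noise added to the growth rates, the
prey density $x(t)$ and the predator density $y(t)$ obey
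\begin{equation}\label{me}
\begin{cases}
dx=x\Big(a_1-b_1x-\dfrac{c_1y}{D}\Big)dt+\alpha x\,dB_1,\\[2mm]
dy=y\Big(-a_2-b_2y+\dfrac{c_2x}{D}\Big)dt+\beta y\,dB_2,
\end{cases}
\qquad D=m_1+m_2x+m_3y.
\end{equation}
Here $a_i,b_i,c_i,m_i>0$ for $i=1,2$, $m_3\ge0$, and $\alpha\beta\ne0$. The
Brownian motions $B_1,B_2$ are either independent (the non-degenerate case) or
equal (the degenerate case).

Ji and Jiang \cite{JJ} found sufficient conditions for extinction and for
ergodicity of \eqref{me}. Du, Nguyen, and Yin \cite{DNY} then identified the
threshold $\lambda$, the growth rate of a rare predator: the predator dies out
if $\lambda<0$, and the system is ergodic if $\lambda>0$. Most of their effort
goes into the degenerate case. There they assume two Lie bracket conditions,
apply results on hypoelliptic diffusions and invariant control sets, and show
by a series of hitting time estimates that the control set is reached.

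General theories are now available. Hening and Nguyen \cite{HN} treated
non-degenerate Kolmogorov systems, with an exponential rate. Bena\"im's
persistence theory \cite{Ben} allows degenerate noise, and was applied to
predator-prey systems in \cite{BBN,BCS}. This route combines an abstract
theorem on the invariant measures of the boundary with H\"ormander's theorem
and the support theorem. Recently, S\'anchez et al.\ \cite{SVR} gave a direct
occupation measure proof of existence and uniqueness of the invariant measure
for related models with independent noises.

Our aim is to prove the results of \cite{DNY} (Theorems 2.1--2.3 and 3.4
there, and the formula for the support) without this machinery. Beyond basic
stochastic calculus, we use only Girsanov's theorem, Birkhoff's theorem, and
the ergodic theorem for scalar diffusions. There are two main steps. First,
after a correction depending only on the prey is added to $\ln y$, its drift
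is $\lambda+O(y)$ everywhere, and this yields a Lyapunov function. Second, a
\emph{lower} bound on a transition probability does not require the existence
of a density. If a Lipschitz function of one parameter takes values on both
sides of an interval, then the image of Lebesgue measure dominates a multiple
of Lebesgue measure on that interval. We take as the parameter a level at
which the noise holds the prey. This single argument gives both mixing and the
support.

The paper is organized as follows. Section \ref{sec:thr} introduces $\lambda$,
proves extinction, constructs the Lyapunov function, and settles the
non-degenerate case. Section \ref{sec:deg} settles the degenerate case.
Section \ref{sec:dis} compares the proof with earlier ones and records the
origin of the ideas used.

\section{Threshold Between Extinction and Permanence}\label{sec:thr}

Until Theorem \ref{thm:nd}, both kinds of noise are allowed. Put
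$$r_1=a_1-\frac{\alpha^2}2,\qquad r_2=a_2+\frac{\beta^2}2,\qquad
F(x)=\frac{c_2x}{m_1+m_2x}.$$
As in \cite{DNY}, we assume throughout that $r_1>0$ and that $x(0),y(0)>0$.
The process $X=(\xi,\eta)=(\ln x,\ln y)$ solves
\begin{equation}\label{log}
dX=A(X)\,dt+\Sigma\,dB,\qquad
A(u,v)=\Big(r_1-b_1x-\frac{c_1y}D,\ -r_2-b_2y+\frac{c_2x}D\Big)^{\!\top},
\end{equation}
where $x=e^u$ and $y=e^v$. In the non-degenerate case
$\Sigma=\operatorname{diag}(\alpha,\beta)$ and $B=(B_1,B_2)^\top$; in the
degenerate case $\Sigma=(\alpha,\beta)^\top$ and $B=B_1$. Both components of
$A$ are bounded above, and $A$ is bounded on each set $\{u,v\le M\}$. Hence
$X$ does not explode. We write $P_t(w,\cdot)$ for its transition probability,
$\LL$ for its generator, and $\|\sigma\|=|\sigma|(\R^2)$ for the total
variation norm.

Without predators, the prey follows
$$d\varphi=\varphi(a_1-b_1\varphi)\,dt+\alpha\varphi\,dB_1,\qquad
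\varphi(0)=x(0).$$
The scalar diffusion $\ln\varphi$ is positive recurrent, with invariant density
$f^*(u)\propto\exp(qu-ae^u)$, where $q=2r_1/\alpha^2$ and $a=2b_1/\alpha^2$.
Thus the invariant law $\mu_-$ of $\varphi$ is the Gamma distribution with
parameters $q,a$, and its mean is $r_1/b_1$. By the ergodic theorems for scalar
diffusions \cite[Chapter 23]{Kal}, $\varphi(t)$ converges in law to $\mu_-$,
and $t^{-1}\int_0^tF(\varphi(s))ds\to\bar F:=\int F\,d\mu_-$ a.s. The
threshold is
$$\lambda:=\bar F-r_2.$$

\begin{thm}\label{thm:ext}
If $\lambda<0$, then $\limsup_{t\to\infty}t^{-1}\ln y(t)\le\lambda$ and
$x(t)/\varphi(t)\to1$ a.s. In particular, $y(t)\to0$ a.s., and the law of
$x(t)$ converges weakly to $\mu_-$.
\end{thm}

\begin{proof}
Let $p=c_1y/D$ and $\rho=\varphi/x-1$. The noise cancels in $\ln(\varphi/x)$,
and we find $\dot\rho=p+(p-b_1\varphi)\rho$ with $\rho(0)=0$. Therefore
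\begin{equation}\label{rho}
\rho(t)=\int_0^tp(s)\exp\Big(\int_s^t(p-b_1\varphi)\,ds'\Big)ds\ge0.
\end{equation}
So $x\le\varphi$ and $c_2x/D\le F(\varphi)$. By \eqref{log}, almost surely,
\begin{equation}\label{lny}
\ln y(t)+b_2\int_0^ty\,ds\le\ln y(0)+\int_0^t\big(F(\varphi)-r_2\big)ds
+\beta B_2(t)=\lambda t+o(t).
\end{equation}
This proves the first claim, and it shows that $p\le c_1y/m_1$ is integrable on
$[0,\infty)$. Also $\int_0^\infty\varphi\,ds=\infty$, because
$F(\varphi)\le c_2\varphi/m_1$ and $\bar F>0$. Dominated convergence in
\eqref{rho} gives $\rho(t)\to0$.
\end{proof}

We turn to the case $\lambda>0$.

\begin{lm}\label{lm:lyap}
If $\lambda>0$, there are $\gamma,C>0$ and a smooth function
$V:\R^2\to(0,\infty)$ with compact sublevel sets such that
$P_tV\le e^{-\gamma t}V+C$ for all $t\ge0$.
\end{lm}

\begin{proof}
Define $\chi$, up to a constant, by
$$\chi'(u)=\frac2{\alpha^2f^*(u)}\int_{-\infty}^u\big(\bar F-F(e^s)\big)
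f^*(s)\,ds.$$
Since $\frac{\alpha^2}2(f^*)'=(r_1-b_1x)f^*$, we have
$$\frac{\alpha^2}2\chi''+(r_1-b_1x)\chi'=\bar F-F(x).$$
The integral and $f^*$ both vanish at $\pm\infty$. By l'H\^opital's rule,
$\chi'$ has the same limits there as $(\bar F-F(x))/(r_1-b_1x)$, namely
$\chi'(-\infty)=\bar F/r_1>0$ and $\chi'(+\infty)=0$. In particular, $\chi'$ is
bounded. Using $c_2x/D=F(x)-m_3yF(x)/D$, we obtain, for some $k>0$,
\begin{equation}\label{key}
\LL\big(v+\chi(u)\big)=\lambda-y\Big(b_2+\frac{m_3F(x)+c_1\chi'(u)}D\Big)
\ge\lambda-ky.
\end{equation}
It\^o's formula also gives
\begin{align*}
\LL\ln(1+x)&\le\frac{x(a_1-b_1x)}{1+x}\le a_1+b_1-b_1x,\\
\LL\ln(1+y)&\le-\min(a_2,b_2)\,y+\frac{F(x)y}{1+y}.
\end{align*}
Let $k_1=\lambda/(2a_1+2b_1)$, $k_2=1+(k+1)/\min(a_2,b_2)$, and
$$\Phi(u,v)=\big[k_1\ln(1+e^u)-\chi(u)\big]+\big[k_2\ln(1+e^v)-v\big].$$
The derivative of each bracket has a negative limit at $-\infty$ and a positive
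limit at $+\infty$, both finite. So $\Phi$ has compact sublevel sets and a
bounded gradient. The three estimates add up to
$$\LL\Phi\le-\frac\lambda2-k_1b_1x-y+k_2\frac{F(x)y}{1+y}.$$
The last term is at most a constant times $\min(1,x,y)$. Hence
$\LL\Phi\le-\lambda/4$ as soon as one of $x,y$ is very small or very large,
that is, outside a compact subset of the $(u,v)$-plane.

Choose $\theta>0$ with $\theta|\Sigma^\top\nabla\Phi|^2\le\lambda/4$
everywhere, and put $V=e^{\theta\Phi}$ and $\gamma=\theta\lambda/8$. Then, for
some $C>0$,
$$\LL V=\theta V\Big(\LL\Phi+\frac\theta2|\Sigma^\top\nabla\Phi|^2\Big)
\le-\gamma V+\gamma C.$$
Apply It\^o's formula to $e^{\gamma t}V(X(t))$, localize, and use Fatou's lemma.
\end{proof}

For a compact set $K$ and an open set $O$, we write $K\leads O$ if there are
$T,c>0$ and a probability measure $\nu$ with $\nu(O)=1$ such that
\begin{equation}\label{minor}
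P_T(w,E)\ge c\,\nu(E)^2\quad\text{for all }w\in K\text{ and all Borel sets }E.
\end{equation}
The next result is a form of Harris' theorem. For completeness we include the
contraction argument of Hairer and Mattingly \cite{HM}.

\begin{prop}\label{prop:harris}
Suppose that $\lambda>0$ and that $K\leads\R^2$ for every compact set $K$. Then
$X$ has a unique invariant probability measure $\pi^*$, and the following hold.
\begin{itemize}
\item[\rm(a)] There are $C',\gamma'>0$ such that
$\|P_t(w,\cdot)-\pi^*\|\le C'(1+V(w))e^{-\gamma't}$ for all $w\in\R^2$ and
$t\ge0$.
\item[\rm(b)] For every $\pi^*$-integrable Borel function $f$ and every initial
value, there is a.s.\ a finite $t_0$ such that
$$\lim_{t\to\infty}\frac1t\int_{t_0}^tf(X(s))\,ds=\int f\,d\pi^*.$$
One can take $t_0=0$ whenever the integrals $\int_0^tf(X(s))ds$ exist and are
finite, for instance if $f$ is locally bounded.
\item[\rm(c)] If $\pi^*(K)>0$ and $K\leads O$, then $\pi^*(O)>0$.
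\end{itemize}
\end{prop}

\begin{proof}
Use \eqref{minor} with $K=\{V\le8C\}$; note that $c\le1$. For any $E$, either
$E$ or its complement has $\nu$-measure at least $1/2$. So
$P_T(w,E)-P_T(w',E)\le1-c/4$ for $w,w'\in K$, that is,
$$\|P_T(w,\cdot)-P_T(w',\cdot)\|\le2-c/2\qquad(w,w'\in K).$$
This persists when $T$ is increased, so we may assume $e^{-\gamma T}\le1/2$.

Let $b=c/(8C)$ and $\|\sigma\|_*=\int(1+bV)\,d|\sigma|$. For $w,w'\in\R^2$ put
$S=V(w)+V(w')$. By Lemma \ref{lm:lyap},
$$\|P_T(w,\cdot)-P_T(w',\cdot)\|_*\le\|P_T(w,\cdot)-P_T(w',\cdot)\|
+\frac{bS}2+\frac c4.$$
If $S\le8C$, the right side is at most $2-c/4+bS/2$. If $S>8C$, then $bS>c$,
and it is at most $2-c/8+7bS/8$. In both cases it is at most $(1-c/16)(2+bS)$.
Given a signed measure $\sigma\ne0$ of total mass zero, we integrate this bound
against $\sigma^+(dw)\sigma^-(dw')/\sigma^+(\R^2)$ and get
$$\|\sigma P_T\|_*\le(1-c/16)\|\sigma\|_*.$$
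Thus $P_T$ has a unique fixed point $\pi^*$ in the complete space of
probability measures of finite $\|\cdot\|_*$-norm. Each $\pi^*P_t$ is also such
a fixed point, so $\pi^*$ is invariant. For $t\ge nT$ we have
$\|P_t(w,\cdot)-\pi^*\|\le(1-c/16)^n\|\delta_w-\pi^*\|_*$. This proves (a), and
(a) implies uniqueness among all invariant probability measures.

Being unique, $\pi^*$ is ergodic. Let $\Gamma$ be the set of paths for which
the limit in (b) holds for some $t_0$. This set is shift invariant, and
$\PP_{\pi^*}(\Gamma)=1$ by Birkhoff's theorem. By the Markov property and (a),
$$\PP_w(\Gamma)=\int P_t(w,dw')\,\PP_{w'}(\Gamma)\longrightarrow
\PP_{\pi^*}(\Gamma)=1,$$
which is (b). Finally, $\pi^*(O)\ge\int_KP_T(w,O)\,\pi^*(dw)\ge c\,\pi^*(K)$
gives (c).
\end{proof}

The square in \eqref{minor} comes from the following standard consequence of
Girsanov's theorem.

\begin{lm}\label{lm:gir}
Let $\tau$ be a stopping time and $Y$ a continuous adapted process with
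$Y(0)=w$. Suppose that $dY=(A(Y)+\Sigma\psi)\,dt+\Sigma\,dB$ on
$[0,\tau\wedge T]$, where $\psi$ is progressively measurable and $|\psi|\le L$
on this interval, $L$ being a constant. Then, for all Borel sets $E$,
$$\PP\{\tau>T,\ Y(T)\in E\}^2\le e^{L^2T}P_T(w,E).$$
\end{lm}

\begin{proof}
Set $\psi=0$ after $\tau$, and let
$R=\exp\big(-\int_0^T\psi\cdot dB-\frac12\int_0^T|\psi|^2dt\big)$. Under
$R\,d\PP$, the process $B+\int_0^\cdot\psi\,dt$ is a Brownian motion on
$[0,T]$, and $Y$ agrees up to $\tau\wedge T$ with the solution of \eqref{log}
driven by it. So the event $H=\{\tau>T,\,Y(T)\in E\}$ satisfies
$\E[R\1_H]\le P_T(w,E)$. By the Cauchy-Schwarz inequality,
$\PP(H)^2\le\E[R\1_H]\,\E[R^{-1}]$, and $\E[R^{-1}]\le e^{L^2T}$.
\end{proof}

\begin{thm}\label{thm:nd}
Suppose that $\lambda>0$ and that $B_1,B_2$ are independent. Then $X$ has a
unique invariant probability measure $\pi^*$, its support is $\R^2$, and
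{\rm(a)} and {\rm(b)} of Proposition \ref{prop:harris} hold.
\end{thm}

\begin{proof}
By Proposition \ref{prop:harris}, it suffices to show that $K\leads O$ for
every compact $K$ and every open ball $O$. Let $O$ have center $w_1$ and radius
$\delta$. For $w\in K$, put
$$Y(t)=(1-t)w+tw_1+\Sigma B(t),\qquad
G=\Big\{\sup_{t\le1}|\Sigma B(t)|<\delta\Big\}.$$
Then $\PP(G)>0$, and on $G$ the path $Y|_{[0,1]}$ stays in a bounded open set
that does not depend on $w\in K$. Apply Lemma \ref{lm:gir} with $\tau$ the exit
time from this set and $\psi=\Sigma^{-1}(w_1-w-A(Y))$. We obtain \eqref{minor}
with $T=1$ and $\nu$ the law of $w_1+\Sigma B(1)$ given $G$.
\end{proof}

In the original variables, the image $\mu^*$ of $\pi^*$ under
$(u,v)\mapsto(e^u,e^v)$ is the unique invariant probability measure of
\eqref{me} on $(0,\infty)^2$. Stochastic permanence follows from (a), since the
probability that $(x(t),y(t))\in[\delta,\delta^{-1}]^2$ tends to
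$\mu^*([\delta,\delta^{-1}]^2)$, which is close to $1$ for small $\delta$.

\section{Degenerate Case}\label{sec:deg}

In this section $B_1=B_2=W$ and $\lambda>0$. Let $\kappa=\beta/\alpha$.
Following \cite{DNY}, we describe points of the plane by the coordinates
$(u,z)$, where $z=v-\kappa u$. With $\zeta=\eta-\kappa\xi$, equation
\eqref{log} reads
\begin{equation}\label{deg}
d\xi=g(\xi,\zeta)\,dt+\alpha\,dW,\qquad d\zeta=h(\xi,\zeta)\,dt.
\end{equation}
Here $g$ is the first component of $A$ and, with $x=e^u$ and $y=e^zx^\kappa$,
$$h(u,z)=-r_2-b_2y+\frac{c_2x}D-\kappa\Big(r_1-b_1x-\frac{c_1y}D\Big).$$
Besides smoothness, we need only two facts about $h$.

\begin{lm}\label{lm:sign}
{\rm(i)} For every $M$ there is an $s_-$ with $\sup_{z\le M}h(s_-,z)<0$.

{\rm(ii)} There are $\bar u$ and $z_*$ such that $h(\bar u,z)>0$ for all
$z\le z_*$.
\end{lm}

\begin{proof}
(i) If $\kappa>0$ and $u\to-\infty$, then $x,y\to0$ and
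$h\to-r_2-\kappa r_1<0$, uniformly in $z\le M$. If $\kappa<0$, then
$h\le c_2/m_2-\kappa r_1+\kappa b_1x$, which tends to $-\infty$ as $u\to\infty$.

(ii) Take $e^{\bar u}=r_1/b_1$, the mean of $\mu_-$. As $z\to-\infty$, we have
$h(\bar u,z)\to F(r_1/b_1)-r_2$. Since $F$ is concave, this limit is at least
$\lambda$.
\end{proof}

Define
$$c^*=\inf\{z:\ h(u,z)\le0\text{ for all }u\in\R\},\qquad\inf\emptyset=\infty.$$
This is the constant $c^*$ of \cite{DNY}, and $c^*\ge z_*$. If $0<\kappa<1$,
then $h(u,z)\to\infty$ as $u\to\infty$ for each $z$, so $c^*=\infty$.

The next lemma is the heart of the proof. Holding $\xi$ near a level $s$ for a
long time sends $\zeta$ below a given target for one value of $s$, and above it
for another. The levels in between must then sweep out the target.

\begin{lm}\label{lm:sweep}
Let $z_-<z_+$, and suppose that $h(s_+,\cdot)>0$ on $[z_-,z_+]$ for some $s_+$.
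Then $K\leads O$ for every compact set $K\subset\{z\ge z_-\}$ and every
nonempty open set $O\subset\{z<z_+\}$.
\end{lm}

\begin{proof}
\emph{Step 1: constant levels.} Choose $(u_1,z_1)$ and $\eps\in(0,1)$ such that
$O$ contains the closed square with center $(u_1,z_1)$ and side $4\eps$. Take
$M\ge|z_\pm|$ such that $[-M,M]^2$ contains $K$ and this square. Take $s_-$
from Lemma \ref{lm:sign}(i), and let
$$N=\max(M,|s_-|,|s_+|),\qquad Q=(-N-1,N+1)^2.$$
Let $\tilde h$ be a bounded function, with Lipschitz constant $\ell>0$, that
equals $h$ on $Q$. In what follows $w=(u,z)\in K$, and no constant depends on
$w$.

For $|s|\le N$, let $\phi_s$ solve $\dot\phi_s=\tilde h(s,\phi_s)$ with
$\phi_s(0)=z$. As a solution of an autonomous scalar equation, $\phi_s$ is
monotone in $t$. Since $\tilde h(s_-,\cdot)<0$ on $[-M,M]$ and
$\tilde h(s_+,\cdot)>0$ on $[z_-,z_+]$, there is a $T\ge2$ such that, for all
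$w\in K$,
\begin{equation}\label{ends}
\phi_{s_-}(T)\le z_1-2\eps,\qquad\phi_{s_+}(T)\ge z_+>z_1+2\eps.
\end{equation}

\emph{Step 2: adding the noise.} Put $\Lambda=\ell e^{\ell T}(T+2N)$, and fix
$\delta\in(0,\eps)$ with $\Lambda\delta\le\eps$. Let $\Theta_s$ be the
piecewise linear function with values $u,s,s,u_1$ at the times
$0,\delta,T-\delta,T$. Define $Y_s=(U_s,Z_s)$ on $[0,T]$ by
$$U_s=\Theta_s+\alpha W,\qquad\dot Z_s=\tilde h(U_s,Z_s),\qquad Z_s(0)=z.$$
The endpoint $U_s(T)=u_1+\alpha W(T)$ depends on neither $s$ nor $w$. The event
$G=\{\sup_{t\le T}|\alpha W(t)|\le\delta\}$ has positive probability. On $G$ we
have $\int_0^T|U_s-s|\,dt\le(T+2N)\delta$ and $|U_s-U_{s'}|\le|s-s'|$. By
Gronwall's inequality, on $G$,
\begin{equation}\label{gron}
\sup_{t\le T}|Z_s(t)-\phi_s(t)|\le\eps,\qquad
|Z_s(T)-Z_{s'}(T)|\le\Lambda|s-s'|.
\end{equation}
Let $J=[z_1-\eps,z_1+\eps]$. By \eqref{ends}, \eqref{gron}, and the
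intermediate value theorem, on $G$ the range of $s\mapsto Z_s(T)$ contains $J$.
A $\Lambda$-Lipschitz map multiplies Lebesgue outer measure by at most
$\Lambda$. Hence, on $G$,
\begin{equation}\label{sweep}
\Leb\{s\in[-N,N]:Z_s(T)\in J'\}\ge\Lambda^{-1}\Leb(J')\quad
\text{for all Borel }J'\subset J.
\end{equation}

\emph{Step 3: change of measure.} On $G\cap\{Z_s(T)\in J\}$, both $\phi_s(0)$
and $\phi_s(T)$ lie in $[-M,M]$. By monotonicity, so does the whole path
$\phi_s$. Thus $|Z_s|\le M+\eps$ and $|U_s|\le N+\delta$, and $Y_s$ stays in
$Q$ up to time $T$. Until it leaves $Q$, the process $Y_s$ solves \eqref{deg}
with the extra drift $\alpha\psi$ in the first equation, where
$$\psi=\alpha^{-1}\big(\dot\Theta_s-g(Y_s)\big),\qquad
|\psi|\le L:=|\alpha|^{-1}\Big(\frac{2N}\delta+\sup_Q|g|\Big).$$
Lemma \ref{lm:gir} therefore gives, for all $|s|\le N$ and all Borel sets $E$,
$$\PP\big(G\cap\{Z_s(T)\in J,\ Y_s(T)\in E\}\big)\le e^{L^2T/2}P_T(w,E)^{1/2}.$$
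Integrate over $s\in[-N,N]$. By Fubini's theorem and \eqref{sweep},
\begin{align*}
2Ne^{L^2T/2}P_T(w,E)^{1/2}
&\ge\Lambda^{-1}\,\E\Big[\1_G\Leb\{z'\in J:(u_1+\alpha W(T),z')\in E\}\Big]\\
&=2\eps\Lambda^{-1}\PP(G)\,\nu(E),
\end{align*}
where $\nu$ is the product of the law of $u_1+\alpha W(T)$ given $G$ and the
uniform law on $J$. Since $\nu(O)=1$, this is \eqref{minor}.
\end{proof}

We can now prove the theorem for degenerate noise.

\begin{thm}\label{thm:deg}
Suppose that $\lambda>0$ and $B_1=B_2$. Then $X$ has a unique invariant
probability measure $\pi^*$, and {\rm(a)} and {\rm(b)} of Proposition
\ref{prop:harris} hold. Moreover,
$$\supp\pi^*=\Big\{(u,v):\ v-\frac\beta\alpha u\le c^*\Big\},$$
which is all of $\R^2$ if $0<\beta/\alpha<1$.
\end{thm}

\begin{proof}
Any compact set $K$ lies in $\{z\ge z_-\}$ for some $z_-<z_*$. By Lemma
\ref{lm:sign}(ii) and Lemma \ref{lm:sweep}, $K\leads O$ for every nonempty open
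$O\subset\{z<z_*\}$. So Proposition \ref{prop:harris} applies, and its part (c)
gives $\{z\le z_*\}\subset\supp\pi^*$.

Let $\hat c\in[z_*,\infty]$ be the largest value with
$\{z\le\hat c\}\subset\supp\pi^*$, and suppose that $\hat c<c^*$. Then
$h(s_+,\hat c)>0$ for some $s_+$, so $h(s_+,\cdot)>0$ on an interval
$[z_-,z_+]$ with $z_-<\hat c<z_+$. A small closed disc centered at $(0,\hat c)$
lies in $\{z\ge z_-\}$ and has positive $\pi^*$-measure. Lemma \ref{lm:sweep}
and part (c) give $\{z\le z_+\}\subset\supp\pi^*$, a contradiction. Hence
$\{z\le c^*\}\subset\supp\pi^*$.

For the reverse inclusion, let $c^*<\infty$. Then $h(\cdot,c^*)\le0$ by
continuity, so $\dot\zeta\le h(\xi,\zeta)-h(\xi,c^*)$. Gronwall's inequality,
applied along each path to $(\zeta-c^*)^+$, shows that a solution starting in
$\{z\le c^*\}$ stays there. By part (a), $\pi^*\{z\le c^*\}=1$.
\end{proof}

\section{Discussion}\label{sec:dis}

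We first compare the results and proofs with those in the literature. Theorem
\ref{thm:deg} holds for all parameters with $\lambda>0$, whereas \cite{DNY}
imposes two bracket conditions (Assumptions 3.1 and 3.2 there). Lemma
\ref{lm:sweep} replaces the hypoellipticity results, the support theorem, and
the analysis of control sets. Because it is uniform on compact sets, it also
makes the hitting time estimates of \cite{DNY} unnecessary. Lemma
\ref{lm:lyap} replaces the occupation measure arguments of
\cite{DNY,Ben,SVR} and the long-time averaging near the boundary in
\cite{HN,BBN} by the pointwise identity \eqref{key}. The exponential rate in
the non-degenerate case is already covered by \cite{HN}.

Several ingredients come from earlier work. The threshold, the comparison with
$\varphi$, the coordinate $z$, the constant $c^*$, and the sign properties in
Lemma \ref{lm:sign} are essentially those of \cite{DNY}. Correcting a test
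function by the solution of a Poisson equation is a classical device of
averaging theory, and Rudnicki \cite{RR} used a Lyapunov function to reach the
sharp threshold for a Lotka-Volterra model. Exponentiating a combination of
logarithms is as in \cite{HN,Ben}. The overlap form of the small set condition
appears in \cite{HMS}. The closest antecedents of Lemma \ref{lm:sweep} known to
us are the work of Shirikyan \cite{Shi}, who derives mixing from
controllability through images of measures under smooth maps, and that of Dou,
Salort, and Smets \cite{DSS}, who obtain Doeblin bounds without hypoellipticity
for diffusion in one variable and transport in the other. What we add is the
explicit function $\Phi$ and the observation that constant levels and a
Lipschitz bound are enough for both mixing and the support.

The law of large numbers is stated in \cite{DNY} with $t_0=0$. This tacitly
assumes that the time integrals are finite, a proviso made explicit in
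\cite{BCS}, and it cannot be dropped. For example, let $B_1=B_2$ and
$\kappa<0$. Then $\sup_uh(u,z)<0$ for large $z$, so $c^*<\infty$. Start at
$(u_0,z_0)$ with $z_0>c^*$ and $h(u_0,z_0)<0$, and take
$f=|z-z_0|^{-1}\1_{\{c^*<z<z_0\}}$. Then $f=0$ $\pi^*$-a.e., but
$\int_0^tf(X(s))ds=\infty$ for every $t>0$, since $\zeta$ is continuously
differentiable. Proposition \ref{prop:harris}(b) covers such functions as well.

Finally, the estimate \eqref{lny} also applies when $\lambda=0$. With
$I(t)=\int_0^ty\,ds$, it gives $\frac d{dt}e^{b_2I(t)}\le b_2e^{o(t)}$, so
$I(t)/t\to0$ a.s. Hence \eqref{me} has an invariant probability measure on
$(0,\infty)^2$ if and only if $\lambda>0$. For related models, conclusions of
this kind were obtained in \cite{NS,SVR}.

\end{document}
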